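\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{asmp}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{{\rm E}}
\newcommand{\R}{\mathbb R}
\newcommand{\mb}{\mathbf}
\newcommand{\eps}{\bm\varepsilon}
\newcommand{\rank}{{\rm rank}}
\newcommand{\kmax}{k_{\rm max}}

\begin{document}

\title{\LARGE Counting Dynamic Factors without Moment or Shape Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The number of common shocks is the basic specification parameter of a dynamic factor model. Its known consistent estimators rely on finite fourth moments, while the available moment-free procedures count static factors. We construct a polynomial-time estimator of the number of dynamic factors that needs neither moments nor ellipticity. The idiosyncratic errors may be independent Cauchy, skewed, or driven by a common volatility, and may be dependent in both dimensions of the $N\times T$ panel. When the state has finite dimension, the estimator is consistent at any prescribed factor strength that diverges relative to $1+N/T$, even if a fixed fraction of the periods is corrupted. This order cannot be improved even for Gaussian data. In the generalized model with infinitely many lags, pervasive factors can be counted under an absolute convergence condition on the filters. For geometrically decaying filters and any positive tail index, the optimal strength is attained up to a logarithmic factor.

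\section{Introduction}

Large panels in economics and finance are often driven by a few common shocks, to which different series respond with different lags. The number $q$ of these shocks is called the number of dynamic factors. It is usually smaller than the number of static factors. In the generalized dynamic factor model of Forni et al.\ \cite{FHLR}, the static number may be infinite and $q$ is the only finite dimension.

For light-tailed data both numbers are well studied. Static factors can be counted by information criteria \cite{BN02} or by gaps and ratios of eigenvalues \cite{AH,On10}. Bai and Ng \cite{BN07} and Amengual and Watson \cite{AW} estimated $q$ when the static factors follow a finite autoregression. Hallin and Li\v ska \cite{HL}, Onatski \cite{On09} and Cavicchioli et al.\ \cite{CFLZ} treated the generalized model through the spectral density matrix. The theory of these methods uses at least four moments.

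Yu, He and Zhang \cite{YHZ} removed the moment conditions for the static number by means of the multivariate Kendall's tau matrix. Their observations are independent and elliptical. They remarked that fourth moments appear to be needed once ellipticity is dropped, and they left time series, dynamic and non-elliptical models open. Subsequent work has stayed with the static model. He et al.\ \cite{HKYZ} estimated loadings and scores under ellipticity, and Qiu et al.\ \cite{QLY} used Spearman's matrix for scale mixtures. Barigozzi et al.\ \cite{BCM} allowed dependence under $2+2\epsilon$ moments. Cen et al.\ \cite{CYC} allowed anomalous periods in the elliptical model, and counted pervasive factors. Quantile factor analysis \cite{CDG,Liu} needs no moments of the errors, but assumes bounded pervasive factors and a density condition, and its theory concerns the global minimizer of a nonconvex criterion. Robust procedures for the generalized dynamic model were proposed by Truc\'ios et al.\ \cite{Tru}. We know of no consistency theorem for an estimator of $q$ under infinite variance.

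The usual robust devices do not carry over to this problem. Dividing each observation by its norm, or replacing entries by their ranks, destroys the linear relations between lags that define $q$. Clipping the entries turns a strong factor into spurious weak ones. Moreover, Kendall's tau already fails in the static model when the errors are independent Cauchy variables (Proposition \ref{prop:kendall}).

In this paper we solve the problem by measuring a dimension. Windows of $L$ consecutive values of the common component lie close to a subspace of dimension about $qL$, whatever the tails of the shocks. We estimate the common component on most periods, and then estimate the dimension occupied by most windows. The resulting estimator has three main properties. First, it needs no moment, density or ellipticity condition, and the shocks may have different tail indices. Second, it detects weak factors in the presence of strong ones. The required strength has the optimal order $1+N/T$ for a finite state, and exceeds this order by a logarithmic factor for geometric filters with infinitely many lags. Third, it is computed by a polynomial number of singular value decompositions.

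Several ingredients come from earlier work. The count $qL+O(1)$ and the idea of persistent excitation belong to linear systems theory \cite{Wi,WRMD}, and we use excitation in the small-ball form of \cite{KM}. The Huber loss with a nuclear norm penalty was analysed for bounded signals in \cite{EvdG,dOrsi}, and corrupted columns were studied in \cite{KLT}. Our reweighting scheme is the filter of algorithmic robust statistics \cite{DK}. What we add is to run this filter on a \emph{rank}, so that periods with very large shocks contribute no error term at all, and to bound the dimension of the windows uniformly in the relative strengths of the factors.

We write $m=\min\{N,T\}$ and $\zeta=1+N/T$, so that $N/m\le\zeta\le 2N/m$. All limits are taken as $m\to\infty$. The symbols $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ denote the Euclidean or spectral norm, the Frobenius norm and the nuclear norm. We write $\langle\cdot,\cdot\rangle$ for the trace inner product, $\lambda_j(\cdot)$ for the $j$-th largest eigenvalue and $x_+=\max\{x,0\}$. The constant $C$ may change from line to line.

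Section \ref{sec:pre} introduces the model. Section \ref{sec:main} constructs the estimators and states the theorems. Section \ref{sec:ex} gives two examples and Section \ref{sec:con} concludes. All proofs are in the Appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Idiosyncratic Errors}

Without covariances, weak dependence has to be expressed through bounded functions of the errors.

\begin{definition}[Idiosyncratic Array]\label{def:idio}
An $N\times T$ array $(u_{it})$ is $\kappa$-idiosyncratic with scales $\sigma_1,\ldots,\sigma_T$ if there is a $\sigma$-field $\mathcal G$ such that the $\sigma_t$ are $\mathcal G$-measurable and the conditional law of the array given $\mathcal G$ almost surely has the following properties.
\begin{itemize}
\item[(a)] $\Pr_{\mathcal G}(|u_{it}|>\sigma_t)\le 1/100$ for all $i,t$.
\item[(b)] For each $i$, either every $u_{it}$ is symmetric about zero, or the law of $u_{it}$ does not depend on $t$.
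\item[(c)] For all Borel functions $h_{it}$ with $|h_{it}|\le a_{it}$,
\[
\E_{\mathcal G}\exp\Big[\sum_{i,t}\{h_{it}(u_{it})-\E_{\mathcal G}h_{it}(u_{it})\}\Big]\le\exp\Big(\frac\kappa2\sum_{i,t}a_{it}^2\Big).
\]
\end{itemize}
\end{definition}

Part (a) only defines a scale, and $\mathcal G$ carries any common volatility. Part (b) prevents a common movement in location from being hidden in the errors; its second alternative allows arbitrary skewness. Part (c) restricts the dependence and not the marginal laws. It is essentially the condition introduced by Liu \cite{Liu} for quantile factor models.

By Hoeffding's lemma, (c) holds whenever $\E_{\mathcal G}\prod f_{it}(u_{it})\le\prod\{\E_{\mathcal G}f_{it}(u_{it})^\kappa\}^{1/\kappa}$ for all nonnegative $f_{it}$. This inequality is known in the following cases.
\begin{itemize}
\item The errors have a dependency graph of maximal degree $\kappa-1$; see \cite{Ja}. Independence gives $\kappa=1$.
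\item The errors have a Gaussian copula whose $NT\times NT$ correlation matrix has norm at most $\kappa$ \cite{CDP}.
\item The errors are elliptical: $\bm u_t=s_t\bm\Sigma^{1/2}\bm v_t$, with independent $\bm v_t$ uniform on the sphere and independent of the radial process $(s_t)$. Here $\mathcal G$ is generated by $(s_t)$, and $\kappa$ is twice the norm of the correlation matrix of $\bm\Sigma$ \cite{BCEM}.
\end{itemize}
Part (c) also holds when the series are functions of independent copies of a stationary, irreducible, aperiodic and geometrically ergodic Markov chain. Such chains satisfy the bounded differences inequality up to a constant \cite{DG}. A stable first-order autoregression with Cauchy innovations is an example.

\subsection{Dynamic Factor Model}

Let $\eps_t\in\R^q$, $t\in\mathbb Z$, be the common shocks. For $t=1,\ldots,T$ we consider
\begin{equation}\label{eq:model}
\bm y_t=\bm\mu+\bm\chi_t+\bm u_t,\qquad
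\bm\chi_t=\bm\Lambda\bm F_t+\sum_{k\ge0}\mb A_k\eps_{t-k},\qquad
\bm F_t=\bm\Phi\bm F_{t-1}+\bm\Gamma\eps_t,
\end{equation}
where $\bm y_t\in\R^N$ and $\bm F_t\in\R^r$. The choice $\mb A_k=\mb 0$ gives the finite-state model of \cite{AW,BN07}. If also $\bm\Phi=\mb 0$ and $\bm\Gamma=\mb I_r$, we obtain the static model with $q=r$. The choice $r=0$ gives the generalized model of \cite{FHLR}. The integers $q,r\ge0$ are fixed, while the coefficients and the laws may change with $N$ and $T$.

\begin{asmp}\label{as:1}
The array $(u_{it})$ is $\kappa$-idiosyncratic for a fixed $\kappa\ge1$.
\end{asmp}

We do not assume that the errors are independent of the shocks.

\begin{asmp}\label{as:2}
The spectral radius of $\bm\Phi$ is less than one. The rows of $\mb A_k$ have norm at most $\beta_k$, where $\beta_k$ is nonincreasing. The variables
\[
R_t(d)=\sum_{k\ge d}\beta_k(1+\|\eps_{t-k}\|),\qquad d\ge0,
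\]
are almost surely finite.
\end{asmp}

This is an absolute convergence condition for the series in (\ref{eq:model}). We measure the size of period $t$ by
\[
M_t=\sigma_t+\|\bm\mu+\bm\Lambda\bm F_t\|_\infty+R_t(0).
\]
The impulse responses are $\mb B_k=\bm\Lambda\bm\Phi^k\bm\Gamma+\mb A_k$, with transfer function $\mb B(\omega)=\sum_{k\ge0}\mb B_ke^{-{\rm i}k\omega}$. We say that the factors have \emph{strength} $\theta$ if
\begin{equation}\label{eq:strength}
\lambda_q\{\mb B(\omega)^*\mb B(\omega)\}\ge\theta
\end{equation}
for all $\omega\in[-\pi,\pi]$ outside a set of measure at most $\pi/(16q)$. For $q=0$ we set $\theta=\infty$. The left side of (\ref{eq:strength}) is the usual $q$-th dynamic eigenvalue, and it is defined even when there is no spectral density. Pervasive factors have $\theta\asymp N$.

Given a window length $L$, put $n=T-L+1$ and $\bm e_t=(\eps_{t+1}^\top,\ldots,\eps_{t+L}^\top)^\top$ for $0\le t<n$.

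\begin{asmp}\label{as:3}
There are constants $p,c_*>0$ such that, with probability tending to one, every unit vector $\bm a\in\R^{qL}$ satisfies $|\bm a^\top\bm e_t|\ge c_*$ for at least $pn$ indices $t$.
\end{asmp}

This assumption says that the $q$ shocks are really distinct. It places no restriction on their tails.

\begin{lemma}\label{lem:excite}
Let the law of $(\eps_t)$ be fixed. Assumption \ref{as:3} holds in each of the following cases.
\begin{itemize}
\item[(i)] The $\eps_t$ are i.i.d., their law is not carried by an affine hyperplane, and $L^2=o(T)$.
\item[(ii)] The process $(\eps_t)$ is strictly stationary and ergodic, $L$ is fixed, and $\Pr(\bm a^\top\bm e_0=0)<1$ for all $\bm a\ne\bm 0$.
\end{itemize}
If the law of $\eps_0$ in (i), or of $\bm e_0$ in (ii), gives no mass to any affine hyperplane, one can take $p=1/2$.
\end{lemma}

\section{Methodology and Theoretical Properties}\label{sec:main}

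Fix $\kmax\ge\max\{q,1\}$. Take $32(r+1)\le L\le T/2$ and put $h=\lfloor L/(32\kmax)\rfloor$. The following deterministic lemma is the reason why windows reveal $q$.

\begin{lemma}\label{lem:window}
Let Assumption \ref{as:2} hold, let the factors have strength $\theta\ge4N(\sum_{k\ge h}\beta_k)^2$, and let $\bar{\bm\mu}\in\R^N$. There are subspaces $\mathcal V_+,\mathcal V_-$ of $\R^{NL}$ and vectors $\bm\xi_t\in\mathcal V_+$, $0\le t<n$, such that
\begin{itemize}
\item[(i)] $\dim\mathcal V_+\le(q+1/16)L$ and $\dim\mathcal V_-\ge(q-3/16)L$;
\item[(ii)] the stacked vector $(\bar{\bm\mu}+\bm\chi_{t+l})_{l=1}^L$ is within distance $\sqrt{LN}R_t(h)$ of $\bm\xi_t$;
\item[(iii)] for every unit $\bm v\in\mathcal V_-$ there is $\bm a$ with $\|\bm a\|^2\ge\theta/4$ and $\bm v^\top\bm\xi_t=\bm a^\top\bm e_t$ for all $t$.
\end{itemize}
\end{lemma}

Both of our estimators use the same \emph{filter}. Suppose that there are $n'$ items, and that a rule assigns scores $s_t(\bm w)\ge0$ to each weight vector $\bm w\in[0,1]^{n'}$. Put $D(\bm w)=\sum_tw_ts_t(\bm w)$. Start from $\bm w=(1,\ldots,1)$ and, as long as $D(\bm w)>0$, update
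\begin{equation}\label{eq:filter}
w_t\leftarrow w_t\Big\{1-\frac{s_t(\bm w)}{\max_{j:\,w_j>0}s_j(\bm w)}\Big\}.
\end{equation}
Each update creates a new zero weight, so there are at most $n'$ updates. Given a budget $\epsilon$, call a visited vector \emph{admissible} if $\sum_t(1-w_t)\le\epsilon n'$. The filter returns an admissible vector with the smallest value of $D$.

\vspace{1em}
\noindent\textbf{Estimator 1: Filtered Huber Component}
\vspace{1em}

Choose a clipping level $K$, a penalty $\tau$ and a fraction $\eta$. Let $\psi(x)=\max\{-K,\min\{x,K\}\}$, applied entrywise, and let $\ell$ be the Huber loss with $\ell'=\psi$. Write $\mb Y=(\bm y_1,\ldots,\bm y_T)$ and $\mb W={\rm diag}(\bm w)$. We approximately minimize the convex function
\begin{equation}\label{eq:obj}
\sum_{t}w_t\sum_i\Big\{\ell(y_{it}-x_{it})+\frac12(|x_{it}|-K)_+^2\Big\}+\tau\|\mb X\mb W^{1/2}\|_*
\end{equation}
by the following iteration in $\bar{\mb X}=\mb X\mb W^{1/2}$. Columns with $w_t=0$ are kept at zero. Put $\varphi(\mb X)=\psi(\mb Y-\mb X)+\psi(\mb X)-\mb X$, and let $\mathcal S$ replace each singular value $s$ of a matrix by $(s-\tau/2)_+$. Starting from zero, repeat
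\begin{equation}\label{eq:iter}
\bar{\mb X}^+=\mathcal S\Big\{\bar{\mb X}+\frac12\varphi(\mb X)\mb W^{1/2}\Big\}
\end{equation}
until $\|\bar{\mb X}^+-\bar{\mb X}\|_F\le\tau/4$. At the last step, define $\mb X(\bm w)$ and $\bar{\mb Z}(\bm w)$ by
\[
\mb X(\bm w)\mb W^{1/2}=\bar{\mb X}^+,\qquad
\bar{\mb Z}(\bm w)=\varphi(\mb X)\mb W^{1/2}+2(\bar{\mb X}-\bar{\mb X}^+).
\]
Let $\mb P$ be the orthogonal projection onto the column space of $\mb X(\bm w)$, and let $\bar{\bm z}_t$ be the $t$-th column of $\bar{\mb Z}(\bm w)$. The score of a period with $w_t>0$ is $s_t(\bm w)=\|\mb P\bar{\bm z}_t\|^2/(w_t\tau^2)$, and the other scores are zero. We shall see that $D(\bm w)=\rank\,\mb X(\bm w)$. Run the filter on the $T$ periods with budget $2\eta$. The estimator $(\hat{\bm x}_1,\ldots,\hat{\bm x}_T)$ is $\mb X(\bm w)$ at the returned weights.

\vspace{1em}
\noindent\textbf{Estimator 2: Filtered Window Dimension}
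\vspace{1em}

Choose a level $\nu>0$ and a fixed $\gamma\in(0,p/4]$; in the last case of Lemma \ref{lem:excite}, $\gamma=1/8$ will do. Compute Estimator 1 with
\begin{equation}\label{eq:eta}
\eta=\gamma/(200\kmax L),
\end{equation}
and form the windows $\bm z_t=(\hat{\bm x}_{t+1}^\top,\ldots,\hat{\bm x}_{t+L}^\top)^\top$, $0\le t<n$. For weights on the windows, define
\[
\mb S(\bm w)=\frac1n\sum_tw_t\bm z_t\bm z_t^\top,\qquad
s_t(\bm w)=\frac1n\bm z_t^\top\{\mb S(\bm w)+\nu\mb I\}^{-1}\bm z_t .
\]
Then $D(\bm w)=\sum_j\lambda_j/(\lambda_j+\nu)$, where the $\lambda_j$ are the eigenvalues of $\mb S(\bm w)$. It is a smoothed count of the eigenvalues above $\nu$. Run the filter with budget $\gamma$, call the result $\hat{\bm w}$, and set
\[
\hat q=\text{the integer nearest to }D(\hat{\bm w})/L .
\]

Our first theorem is a finite-sample bound for Estimator 1. The periods outside $G$ are completely arbitrary, and they do not enter the bound.

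\begin{theorem}\label{thm:comp}
Let Assumption \ref{as:1} hold, $0<\eta<1/5$ and
\begin{equation}\label{eq:tau}
\tau\ge16000K\sqrt{\kappa(N+T)}.
\end{equation}
There are a $\mathcal G$-measurable vector $\bm c$ with $\|\bm c\|_\infty\le K/2$ and an event of probability at least $1-2e^{-(N+T)}$ on which the following is true. Let $G\subset\{t:\sigma_t\le K/4\}$ be any set with $|G|\ge(1-\eta)T$. Suppose that
\[
\bm y_t=\bm x_t+\bm\rho_t+\bm u_t\qquad(t\in G),
\]
where the $\bm x_t$ lie in a subspace of dimension $k$ and $\|\bm x_t\|_\infty\le K/2$. Then some $G^*\subset G$ with $|G^*|\ge(1-5\eta)T$ satisfies
\[
\sum_{t\in G^*}\|\hat{\bm x}_t-\bm c-\bm x_t\|^2\le C\Big\{(k+1)\tau^2+\sum_{t\in G}\|\bm\rho_t\|^2\Big\},
\]
with an absolute constant $C$. For any data, Estimator 1 uses at most $(T+1)(m+1)$ iterations of (\ref{eq:iter}).
\end{theorem}

The vector $\bm c$ is a robust location of the errors, and it vanishes when they are symmetric. We can now state the main theorem.

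\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:1}--\ref{as:3} and (\ref{eq:tau}) hold. Suppose that there are an integer $d\ge0$ and a number $\nu_0=o(\nu)$, both depending on $N$ and $T$, such that
\begin{gather}
(d+1)\tau^2/T\le\nu_0,\qquad L\max_{1\le t\le T}\Pr(M_t>K/4)\to0,\label{eq:c1}\\
L\max_{0\le t\le T}\Pr\{NR_t(d)^2>\nu_0\}\to0,\qquad\max_{0\le t\le T}\Pr\{NR_t(h)^2>\nu_0\}\to0.\label{eq:c2}
\end{gather}
If the factors have strength $\theta$ with $\theta/\nu\to\infty$, then $\Pr(\hat q=q)\to1$. Moreover, with probability tending to one, some set $G^*$ of at least $(1-5\eta)T$ periods satisfies
\begin{equation}\label{eq:rate}
\frac1{NT}\sum_{t\in G^*}\|\hat{\bm x}_t-\bm c-\bm\mu-\bm\chi_t\|^2\le C\frac{\nu_0}N .
\end{equation}
Both conclusions remain true if up to $\eta T/2$ of the $\bm y_t$ are replaced arbitrarily, with knowledge of the whole sample.
\end{theorem}

The conditions involve only tail probabilities. For a finite state they reduce to tightness. We call $(M_t)$ \emph{tight} if $\sup_{N,T,t}\Pr(M_t>x)\to0$ as $x\to\infty$. This holds, for example, when $\bm\mu$ and the loadings are bounded, $\mb A_k=\mb 0$, and $\bm F_t$ and $\sigma_t$ have fixed laws.

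\begin{corollary}[Finite state]\label{cor:finite}
Let Assumptions \ref{as:1}--\ref{as:3} hold with $\beta_k=0$ and a fixed $L$, and let $(M_t)$ be tight. Let $K\to\infty$ arbitrarily slowly, $\tau=K^2\sqrt{N+T}$ and $\nu=K^5(1+N/T)$. Then $\Pr(\hat q=q)\to1$ whenever $\theta/\nu\to\infty$. The bound in (\ref{eq:rate}) is $CK^4(1/N+1/T)$, and the tolerated fraction $\eta/2$ of corrupted periods is a positive constant.
\end{corollary}

\begin{corollary}[Infinitely many lags]\label{cor:inf}
Let Assumptions \ref{as:1} and \ref{as:2} hold with a fixed sequence $(\beta_k)$. Let the shocks be i.i.d.\ with a fixed law not carried by an affine hyperplane, and let $(M_t)$ be tight.
\begin{itemize}
\item[(i)] There are $K,\tau,L,\nu$, depending on the tails and on $(\beta_k)$, for which $\hat q$ is consistent whenever the factors are pervasive.
\end{itemize}
Suppose further that $\E\|\eps_0\|^\alpha$ and $\E(\sigma_t+\|\bm\mu+\bm\Lambda\bm F_t\|_\infty)^\alpha$ are bounded for some $\alpha>0$, however small.
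\begin{itemize}
\item[(ii)] Let $\beta_k=O(k^{-b})$ with $b\min\{\alpha,1\}>1$. Then $\hat q$ is consistent for pervasive factors with
\[
K=m^{1/10},\qquad\tau=K^2\sqrt{N+T},\qquad L=\lceil\log m\rceil,\qquad\nu=N/\log\log m .
\]
This choice does not depend on $\alpha$ or $b$.
\item[(iii)] Let $\beta_k=O(\varrho^k)$ with $\varrho<1$. For every $\nu$ with $\nu/\{(1+N/T)(\log m)^{1+2/\alpha}\}\to\infty$, there are $K,\tau,L$ for which $\hat q$ is consistent whenever $\theta/\nu\to\infty$.
\end{itemize}
\end{corollary}

The moment of order $\alpha$ concerns only the common variables. Without common volatility, $\sigma_t$ is a constant and the errors need no moment of any order. The next result shows that $1+N/T$ is the right order.

\begin{theorem}\label{thm:lower}
Let $\log N=o(T)$ and fix any $A>0$. Consider the models $\bm y_t=\bm\lambda\varepsilon_t+\bm u_t$ with i.i.d.\ standard normal $\varepsilon_t$ and $\|\bm\lambda\|_\infty^2\le4A$. The error array is independent of the shocks and centred Gaussian, with a covariance matrix $\bm\Sigma_N\otimes\bm\Sigma_T$ whose eigenvalues lie in $[4A,12A]$. Either $\bm\lambda=\bm 0$, so that $q=0$, or $\|\bm\lambda\|^2\ge A(1+N/T)$, so that $q=1$. The largest error probability of any estimator of $q$ over these models is at least $1/2-o(1)$.
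\end{theorem}

\begin{remark}
The models in Theorem \ref{thm:lower} satisfy the assumptions of Corollary \ref{cor:finite} with $\kappa=3$, and their errors have the separable form used in \cite{AH,On10}. Hence $\theta/(1+N/T)\to\infty$ is necessary for uniform consistency, and Corollary \ref{cor:finite} attains every prescribed rate of divergence. In this sense heavy tails cost nothing, and the trade-off between shape and moments discussed in \cite{YHZ} is not needed. The term $N/T$ in the lower bound uses the fact that the serial correlation of the errors is unknown.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Static Factors with Independent Cauchy Errors}

Let $\hat{\mb K}$ be the average of $(\bm y_s-\bm y_t)(\bm y_s-\bm y_t)^\top/\|\bm y_s-\bm y_t\|^2$ over $s<t$. The estimator $\tilde r_{MKER}$ of \cite{YHZ} maximizes $\hat\lambda_j/\hat\lambda_{j+1}$ over $0\le j\le\kmax$. Here $\hat\lambda_0=2/\log m$, and $\hat\lambda_j=\lambda_j(\hat{\mb K})+cm^{-1/2}$ for $j\ge1$, with a constant $c>0$.

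\begin{proposition}\label{prop:kendall}
Let $\bm y_t=\bm\Lambda\bm F_t+\bm u_t$, where $r\ge1$, the entries of $\bm\Lambda$ are bounded, and $\bm\Lambda^\top\bm\Lambda/N$ has a positive definite limit. Let the $\bm F_t$ be i.i.d.\ $\mathcal N(\bm 0,\mb I_r)$, and let the $u_{it}$ be i.i.d.\ standard Cauchy and independent of the factors. Then $\Pr(\tilde r_{MKER}=0)\to1$.
\end{proposition}

Thus Kendall's tau misses even pervasive factors in this model. Corollary \ref{cor:finite} applies to it with $q=r$, and continues to apply when the factors are weak or have arbitrary nondegenerate laws.

\subsection{A Weak Shock with Infinitely Many Lags}

Let $N=T$ and $y_{it}=\sum_{k\ge0}\varrho_i^k\varepsilon_{j(i),t-k}+u_{it}$, with $|\varrho_i|\le0.9$. The two shocks are independent sequences of i.i.d.\ Cauchy variables. Let $j(i)=2$ for $\lceil(\log N)^4\rceil$ of the series and $j(i)=1$ for the rest. The errors are i.i.d.\ with any fixed law. When the $\varrho_i$ are distinct, the number of static factors is unbounded. The matrix $\mb B(\omega)^*\mb B(\omega)$ is diagonal, and $\theta=(\log N)^4/4$ is a valid strength for large $N$. Corollary \ref{cor:inf}(iii) with $\alpha=3/4$ gives $\Pr(\hat q=2)\to1$. The second shock is found although it affects only polylogarithmically many series and no series has a mean.

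\section{Conclusions}\label{sec:con}

The number of dynamic factors can be estimated in polynomial time without moments or ellipticity. For a finite state, the required strength has the same order as for Gaussian data. The argument replaces the spectral density by the dimension occupied by most time windows.

Some questions remain. For geometric filters we do not know whether the logarithmic factor in Corollary \ref{cor:inf}(iii) is necessary, and for polynomially decaying filters we have not determined the optimal strength. Our tightness condition asks in effect for bounded loadings and tight scales, which \cite{YHZ} does not require in the elliptical static case. Finally, the numerical constants are not optimized and we report no simulations. A data-driven choice of $K$, $\tau$ and $\nu$ is needed before the method is used in practice.

\clearpage
\begin{center}APPENDIX: PROOFS\end{center}
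\appendix
\section{Proof of Main Results}

\noindent\textbf{Proof of Lemma \ref{lem:excite}.}
(i) Let $\eps'$ be the difference of two independent copies of $\eps_0$. It is not carried by a linear hyperplane, so $\E[\eps'\eps'^\top I\{\|\eps'\|\le1/s_0\}]$ is positive definite for some $s_0>0$. Since $1-\cos x\ge x^2/4$ for $|x|\le1$, there is $c>0$ with
\[
|\E e^{{\rm i}\bm s^\top\eps_0}|=\{\E\cos(\bm s^\top\eps')\}^{1/2}\le e^{-c\|\bm s\|^2}\qquad(\|\bm s\|\le s_0).
\]
Let $\bm a$ be a unit vector with blocks $\bm a_1,\ldots,\bm a_L$, and put $X=\bm a^\top\bm e_0$. By independence,
\begin{equation}\label{eq:cf}
|\E e^{{\rm i}sX}|\le e^{-cs^2}\quad\text{whenever }|s|\max_l\|\bm a_l\|\le s_0 .
\end{equation}
Hence $1-e^{-cs_0^2}\le\E(1-\cos s_0X)\le s_0^2c_*^2/2+2\Pr(|X|\ge c_*)$. For small $c_*$, the probability $\Pr(|X|\ge c_*)$ is therefore bounded below, uniformly in $\bm a$ and $L$.

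Suppose now that no affine hyperplane has positive mass. By compactness,
\[
Q(x)=\sup_{\|\bm v\|=1,\,z\in\R}\Pr(|\bm v^\top\eps_0-z|\le x)\to0\quad\text{as }x\to0 .
\]
If some $\|\bm a_l\|\ge\delta$, conditioning on the other shocks gives $\Pr(|X|<c_*)\le Q(c_*/\delta)$. Otherwise we use Esseen's inequality $\Pr(|X|\le x)\le Cx\int_{-1/x}^{1/x}|\E e^{{\rm i}sX}|\,ds$ with $x=\delta/s_0$. By (\ref{eq:cf}) it gives $\Pr(|X|\le\delta/s_0)\le C\delta$. Choosing first $\delta$ and then $c_*$ small yields $\Pr(|X|\ge c_*)\ge3/4$ for all $\bm a$ and $L$.

It remains to pass to empirical frequencies. The sets $\{\bm e:|\bm a^\top\bm e|\ge c_*\}$ are unions of two half-spaces, so their VC dimension is $O(L)$. Within each residue class of $t$ modulo $L$, the windows are i.i.d.\ and number at least $\lfloor n/L\rfloor$. By the VC inequality, the expected uniform deviation between frequencies and probabilities is $O(\sqrt{L^2/T})=o(1)$ in each class, and hence in the whole sample.

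(ii) For a unit $\bm a$, the probability of the event $\{|\bm a^\top\bm e_0|\ge(1+\|\bm e_0\|)/j\}$ increases to $\Pr(\bm a^\top\bm e_0\ne0)$ as $j\to\infty$. Choose $j$ so that it is positive, or larger than $1/2$ if hyperplanes have no mass. On this event $|\bm a'^\top\bm e_0|\ge1/j$ for all $\bm a'$ within $1/j$ of $\bm a$. Cover the sphere by finitely many such neighbourhoods and apply the ergodic theorem to the corresponding events.\qed

\vspace{1em}
\noindent\textbf{Proof of Lemma \ref{lem:window}.}
Let $\mathcal B$ be the $NL\times qL$ block lower triangular matrix with $(l,j)$ block $\mb B_{l-j}$. For $1\le l\le L$,
\[
\bar{\bm\mu}+\bm\chi_{t+l}=\sum_{j=1}^l\mb B_{l-j}\eps_{t+j}
+\Big\{\bar{\bm\mu}+\bm\Lambda\bm\Phi^l\bm F_t+\sum_{0\le j<h}\mb A_{l+j}\eps_{t-j}\Big\}
+\sum_{j\ge h}\mb A_{l+j}\eps_{t-j}.
\]
Stack these identities over $l$. The first terms give $\mathcal B\bm e_t$. The braces give a vector $\bm o_t$ in a subspace $\mathcal O$ that does not depend on $t$, with $\dim\mathcal O\le1+r+qh\le L/16$. Every entry of the last term is bounded by $R_t(h)$, since $\beta_k$ is nonincreasing. Put $\bm\xi_t=\mathcal B\bm e_t+\bm o_t$ and $\mathcal V_+={\rm range}(\mathcal B)+\mathcal O$. This proves (ii) and the first half of (i). If $q=0$, take $\mathcal V_-=\{\bm 0\}$.

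Let $q\ge1$. For $\bm a\in\R^{qL}$, put $\hat{\bm a}(\omega)=\sum_{j=1}^L\bm a_je^{-{\rm i}j\omega}$ and $\bm b_l=\sum_{j\le\min\{l,L\}}\mb B_{l-j}\bm a_j$ for $l\ge1$. Let $\mathcal E$ be the exceptional set in (\ref{eq:strength}). The nonnegative quadratic form $(2\pi)^{-1}\int_{\mathcal E}\|\hat{\bm a}(\omega)\|^2d\omega$ has trace at most $qL/(32q)=L/32$. It is therefore at most $\|\bm a\|^2/2$ on a subspace of codimension at most $L/16$. On this subspace, Parseval's identity gives
\[
\sum_{l\ge1}\|\bm b_l\|^2=\frac1{2\pi}\int_{-\pi}^\pi\|\mb B(\omega)\hat{\bm a}(\omega)\|^2d\omega\ge\frac\theta2\|\bm a\|^2 .
\]
Impose in addition the $r+qh$ linear constraints $\sum_j\bm\Phi^{L-j}\bm\Gamma\bm a_j=\bm 0$ and $\bm a_j=\bm 0$ for $j>L-h$. For $l>L$ we then have $\bm b_l=\sum_{j\le L-h}\mb A_{l-j}\bm a_j$. Since $\|\mb A_k\|\le\sqrt N\beta_k$, Young's convolution inequality yields
\[
\sum_{l>L}\|\bm b_l\|^2\le N\Big(\sum_{k\ge h}\beta_k\Big)^2\|\bm a\|^2\le\frac\theta4\|\bm a\|^2 .
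\]
Thus $\|\mathcal B\bm a\|^2=\sum_{l\le L}\|\bm b_l\|^2\ge\theta\|\bm a\|^2/4$ on a subspace of codimension at most $L/8$. It follows that $\mathcal B$ has at least $(q-1/8)L$ singular values that are at least $\sqrt\theta/2$. Let $\mathcal V_-$ be the intersection of $\mathcal O^\perp$ with the span of the corresponding left singular vectors. Its dimension is at least $(q-3/16)L$, and (iii) holds with $\bm a=\mathcal B^\top\bm v$.\qed

\vspace{1em}
Two further lemmas are needed for the theorems. The first is the standard invariant of the filter.

\begin{lemma}\label{lem:filter}
Run the filter on $n'$ items with budget $\epsilon$. Let $0<\delta<1$, and let $\mathcal I$ be a set of at most $\delta\epsilon n'$ items. Then some admissible $\bm w$ satisfies $\sum_{t\notin\mathcal I}w_ts_t(\bm w)\ge(1-\delta)D(\bm w)$.
\end{lemma}

\begin{proof}
The last visited vector has $D=0$ and satisfies the inequality. Let $\bm w$ be the first visited vector that satisfies it. The update (\ref{eq:filter}) removes weight in proportion to $w_ts_t$. At every earlier update, therefore, more than a fraction $\delta$ of the removed weight came from $\mathcal I$. Hence $\delta\sum_t(1-w_t)\le|\mathcal I|\le\delta\epsilon n'$, and $\bm w$ is admissible.
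\end{proof}

The second lemma contains all that we use about the errors. Put $G_0=\{t:\sigma_t\le K/4\}$ and $\tau_0=80K\sqrt{\kappa(N+T)}$. We first define $\bm c$. Set $c_i=0$ if the $i$-th series is symmetric or $G_0$ is empty. Otherwise the continuous function $c\mapsto\E_{\mathcal G}\psi(u_{it}-c)$ does not depend on $t$. Taking $t\in G_0$ in Definition \ref{def:idio}(a), its value at $K/2$ is at most $-0.99K/4+0.01K<0$. Likewise its value at $-K/2$ is positive. Let $c_i$ be its smallest zero in $[-K/2,K/2]$.

Let $\mb V$ have entries $v_{it}=u_{it}-c_i$ for $t\in G_0$ and $v_{it}=0$ otherwise. Put $b_{it}=I\{|v_{it}|>3K/4\}$. Then $\E_{\mathcal G}\psi(v_{it})=0$ and $\E_{\mathcal G}b_{it}\le1/100$. Define
\[
f(\bm\Delta)=\Big(\sum_{i,t}b_{it}\min\{\Delta_{it}^2,4K^2\}\Big)^{1/2}.
\]

\begin{lemma}\label{lem:noise}
With probability at least $1-2e^{-(N+T)}$, we have $\|\psi(\mb V)\|\le\tau_0$ and
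\[
f(\bm\Delta)\le\tfrac12\|\bm\Delta\|_F+\tau_0\sqrt{\rank\,\bm\Delta}\qquad\text{for all }\bm\Delta\in\R^{N\times T}.
\]
\end{lemma}

\begin{proof}
We work conditionally on $\mathcal G$. By Chernoff's method, the centred sum in Definition \ref{def:idio}(c) exceeds $x$ with probability at most $\exp\{-x^2/(2\kappa\sum a_{it}^2)\}$.

For unit vectors $\bm a$ and $\bm a'$, it follows that $\bm a^\top\psi(\mb V)\bm a'>3K\sqrt{\kappa(N+T)}$ with probability at most $e^{-4.5(N+T)}$. There are $1/4$-nets of the two spheres with at most $9^{N+T}$ pairs, and the spectral norm is at most twice the maximum over these pairs. The first claim thus fails with probability at most $e^{-(N+T)}$.

For $j\ge1$, let $\mathcal M_j$ be the set of matrices with rank at most $j$ and Frobenius norm $\tau_j=2\tau_0\sqrt j$. Fix $\bm\Delta\in\mathcal M_j$. Then $\E_{\mathcal G}f(\bm\Delta)^2\le\tau_j^2/100$, and the numbers $a_{it}=\min\{\Delta_{it}^2,4K^2\}$ satisfy $\sum a_{it}^2\le4K^2\tau_j^2$. Since $1/16-1/100>1/20$,
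\[
\Pr\nolimits_{\mathcal G}\{f(\bm\Delta)>\tau_j/4\}\le\exp\Big(-\frac{\tau_j^2}{3200\kappa K^2}\Big)=e^{-8j(N+T)}.
\]
By \cite[Lemma 3.1]{CP}, $\mathcal M_j$ contains a $\tau_j/4$-net in Frobenius norm of cardinality at most $36^{(N+T+1)j}\le e^{6j(N+T)}$. The function $f$ is $1$-Lipschitz in this norm. Hence $f\le\tau_j/2$ on $\mathcal M_j$ for all $j$, except with probability $\sum_{j\ge1}e^{-2j(N+T)}\le e^{-(N+T)}$.

Finally, $f(\bm\Delta)\le f(s\bm\Delta)\le sf(\bm\Delta)$ for $s\ge1$. Rescaling to $\mathcal M_j$ gives $f(\bm\Delta)\le\max\{\|\bm\Delta\|_F,\tau_j\}/2$ for every matrix of rank $j$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:comp}.}
We work on the event of Lemma \ref{lem:noise}. Note that $\tau_0\le\tau/200$ by (\ref{eq:tau}). The proof has four steps.
\begin{description}
\item[Step 1] We record the properties of the iteration (\ref{eq:iter}).
\item[Step 2] We prove a curvature inequality for the loss on $G$.
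\item[Step 3] For any weights, we bound the error on $G$ in terms of the fitted rank.
\item[Step 4] We show that the filter makes the fitted rank small.
\end{description}

\textbf{Proof of Step 1.} As a function of $\bar{\mb X}$, the smooth part of (\ref{eq:obj}) has gradient $-\varphi(\mb X)\mb W^{1/2}$, which is $2$-Lipschitz. So (\ref{eq:iter}) is a proximal gradient step of length $1/2$, and it lowers (\ref{eq:obj}) by at least $\|\bar{\mb X}^+-\bar{\mb X}\|_F^2$ \cite{BT}. Since $\ell$ is $K$-Lipschitz, the total decrease from zero is at most
\[
NT\sup_x\{K|x|-(|x|-K)_+^2/2\}=1.5K^2NT .
\]
The iteration therefore stops within $1+24K^2NT/\tau^2\le1+m$ steps. The filter visits at most $T+1$ weight vectors, which proves the last assertion of the theorem.

Fix $\bm w$, and write $j=\rank\,\mb X(\bm w)$ and $\bar{\mb Z}=\bar{\mb Z}(\bm w)$. Consider the matrix in braces in (\ref{eq:iter}) at the last step. Replacing its singular values $s$ by $(s-\tau/2)_+$ gives $\mb X(\bm w)\mb W^{1/2}$, and replacing them by $\min\{2s,\tau\}$ gives $\bar{\mb Z}$. Consequently,
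\begin{equation}\label{eq:kkt}
\|\bar{\mb Z}\|\le\tau,\qquad\|\mb P\bar{\mb Z}\|_F^2=\tau^2j,\qquad\mb X(\bm w)\mb W^{1/2}=\mb H\bar{\mb Z}
\end{equation}
for a positive semidefinite matrix $\mb H$. In particular $D(\bm w)=j$. The stopping rule and the Lipschitz bound also give
\begin{equation}\label{eq:approx}
\|\bar{\mb Z}-\varphi\{\mb X(\bm w)\}\mb W^{1/2}\|_F\le4\|\bar{\mb X}^+-\bar{\mb X}\|_F\le\tau .
\end{equation}

\textbf{Proof of Step 2.} Let $\mb X^\circ$ have columns $\bm c+\bm x_t$ for $t\in G$, and zero columns otherwise. Its entries are bounded by $K$ and its rank is at most $k'=k+1$. Put $\bm\Delta=\mb X(\bm w)-\mb X^\circ$, and define $\mb G=(g_{it})$ by
\[
g_{it}=\{\psi(v_{it})-\psi(v_{it}-\Delta_{it})\}+\{x^\circ_{it}+\Delta_{it}-\psi(x^\circ_{it}+\Delta_{it})\}.
\]
For $t\in G$ we have $y_{it}=x^\circ_{it}+v_{it}+\rho_{it}$. Hence the $(i,t)$ entry of $\varphi\{\mb X(\bm w)\}$ differs from $\psi(v_{it})-g_{it}$ by at most $|\rho_{it}|$.

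Each brace in $g_{it}$ is zero or has the sign of $\Delta_{it}$, and is at most $|\Delta_{it}|$ in modulus. The second has modulus at least $(|\Delta_{it}|-2K)_+$. If $b_{it}=0$, the first has modulus at least $\min\{|\Delta_{it}|,K/4\}$, so that $|g_{it}|\ge|\Delta_{it}|/8$. In both cases,
\begin{equation}\label{eq:point}
|g_{it}|\le2|\Delta_{it}|,\qquad8g_{it}\Delta_{it}\ge\Delta_{it}^2-|\Delta_{it}|\,b_{it}\min\{|\Delta_{it}|,2K\}.
\end{equation}

Let $\bm\Pi$ be the diagonal matrix of the indicators of $G$. For $\mb X(\bm w)$, $\mb X^\circ$, $\bm\Delta$, $\mb G$ and $\bm\Psi=\psi(\mb V)$, a tilde denotes right multiplication by $\mb W^{1/2}\bm\Pi$. Put also $\tilde{\mb Z}=\bar{\mb Z}\bm\Pi$. By (\ref{eq:approx}),
\begin{equation}\label{eq:dec}
\tilde{\mb Z}=\tilde{\bm\Psi}-\tilde{\mb G}+\mb E,\qquad
\|\mb E\|_F\le\tau+\Big(\sum_{t\in G}\|\bm\rho_t\|^2\Big)^{1/2},\qquad\|\tilde{\bm\Psi}\|\le\tau_0 .
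\end{equation}
Multiply the second inequality in (\ref{eq:point}) by $w_t$, and note that $\sqrt{w_t}\min\{|x|,2K\}\le\min\{\sqrt{w_t}|x|,2K\}$. Since $\rank\,\tilde{\bm\Delta}\le j+k'$, the Cauchy--Schwarz inequality and Lemma \ref{lem:noise} give
\begin{equation}\label{eq:curv}
8\langle\tilde{\mb G},\tilde{\bm\Delta}\rangle\ge\|\tilde{\bm\Delta}\|_F^2-\|\tilde{\bm\Delta}\|_Ff(\tilde{\bm\Delta})
\ge\tfrac12\|\tilde{\bm\Delta}\|_F^2-\tau_0\sqrt{j+k'}\,\|\tilde{\bm\Delta}\|_F .
\end{equation}

\textbf{Proof of Step 3.} Let $\mb Q$ be the orthogonal projection onto the row space of $\tilde{\mb X}^\circ$, and $\mb Q^\perp=\mb I-\mb Q$. By (\ref{eq:kkt}), $\tilde{\bm\Delta}\mb Q^\perp=\mb H\tilde{\mb Z}\mb Q^\perp$. Therefore
\[
\langle\tilde{\mb Z},\tilde{\bm\Delta}\rangle=\langle\tilde{\mb Z}\mb Q,\tilde{\bm\Delta}\rangle+\langle\tilde{\mb Z}\mb Q^\perp,\mb H\tilde{\mb Z}\mb Q^\perp\rangle\ge-\tau\sqrt{k'}\,\|\tilde{\bm\Delta}\|_F .
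\]
This is why the periods outside $G$ do no harm here: they act only through $\mb H$, which stays positive semidefinite. Put
\[
\Theta=\tau\sqrt{k'}+\tau+\Big(\sum_{t\in G}\|\bm\rho_t\|^2\Big)^{1/2}.
\]
We have $\langle\tilde{\bm\Psi},\tilde{\bm\Delta}\rangle\le\tau_0\sqrt{j+k'}\|\tilde{\bm\Delta}\|_F$. So (\ref{eq:dec}) yields $\langle\tilde{\mb G},\tilde{\bm\Delta}\rangle\le(\tau_0\sqrt{j+k'}+\Theta)\|\tilde{\bm\Delta}\|_F$. Comparison with (\ref{eq:curv}) shows that, for every $\bm w$,
\begin{equation}\label{eq:err}
\|\tilde{\bm\Delta}\|_F\le18\tau_0\sqrt{j+k'}+16\Theta\le0.09\,\tau\sqrt j+17\Theta .
\end{equation}

\textbf{Proof of Step 4.} By (\ref{eq:point}), (\ref{eq:dec}) and (\ref{eq:err}), every $\bm w$ satisfies
\[
\tau\Big\{\sum_{t\in G}w_ts_t(\bm w)\Big\}^{1/2}=\|\mb P\tilde{\mb Z}\|_F\le\tau_0\sqrt j+2\|\tilde{\bm\Delta}\|_F+\Theta\le0.185\,\tau\sqrt j+35\Theta .
\]
Apply Lemma \ref{lem:filter} with $\mathcal I=G^c$, $\epsilon=2\eta$ and $\delta=1/2$. For some admissible $\bm w$ the left side is at least $\tau\sqrt{j/2}$, which forces $\tau\sqrt j\le70\Theta$. The returned weights have no larger rank. For them, (\ref{eq:err}) gives $\|\tilde{\bm\Delta}\|_F\le24\Theta$.

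At most $4\eta T$ of the returned weights are below $1/2$. Hence $G^*=\{t\in G:w_t\ge1/2\}$ has at least $(1-5\eta)T$ elements, and
\[
\sum_{t\in G^*}\|\hat{\bm x}_t-\bm c-\bm x_t\|^2\le2(24\Theta)^2 .
\]
This is the stated bound.\qed

\vspace{1em}
\noindent\textbf{Proof of Theorem \ref{thm:main}.}
All statements below hold with probability tending to one. We first control the common component, then the windows, and then bound $D(\hat{\bm w})$ from above and below.

\textbf{Step 1: the common component.} Let $G$ consist of the uncorrupted periods with $M_t\le K/4$ and $NR_t(d)^2\le\nu_0$. Since $\eta\asymp1/L$, conditions (\ref{eq:c1}) and (\ref{eq:c2}) and Markov's inequality give $|G|\ge(1-\eta)T$. For $t\in G$ put
\[
\bm x_t=\bm\mu+\bm\Lambda\bm F_t+\sum_{k<d}\mb A_k\eps_{t-k},\qquad\bm\rho_t=\sum_{k\ge d}\mb A_k\eps_{t-k}.
\]
The $\bm x_t$ lie in a subspace of dimension at most $1+r+qd$. Also $\|\bm x_t\|_\infty\le K/4$, $\sigma_t\le K/4$ and $\|\bm\rho_t\|^2\le\nu_0$. Theorem \ref{thm:comp} and (\ref{eq:c1}) yield
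\begin{equation}\label{eq:step1}
\sum_{t\in G^*}\|\hat{\bm x}_t-\bm c-\bm\mu-\bm\chi_t\|^2\le C\{(2+r+qd)\tau^2+T\nu_0\}\le CT\nu_0,
\end{equation}
which is (\ref{eq:rate}).

\textbf{Step 2: the windows.} We have $R_t(h)\ge\sum_{k\ge h}\beta_k$ surely. So (\ref{eq:c2}) implies $N(\sum_{k\ge h}\beta_k)^2\le\nu_0\le\theta/4$ for large $m$, and Lemma \ref{lem:window} applies with $\bar{\bm\mu}=\bm\mu+\bm c$.

Let $\mathcal I$ be the set of $t\in\{0,\ldots,n-1\}$ such that $\{t+1,\ldots,t+L\}\not\subset G^*$ or $NR_t(h)^2>\nu_0$. As $n\ge T/2$, (\ref{eq:eta}) shows that the first condition holds for at most $5\eta TL\le\gamma n/(20\kmax)$ indices. The second holds for $o_p(n)$ indices. Thus $|\mathcal I|\le\delta\gamma n$ with $\delta=1/(16\kmax)$. Each period lies in at most $L$ windows, so (\ref{eq:step1}) and Lemma \ref{lem:window}(ii) give
\begin{equation}\label{eq:win}
\frac1n\sum_{t\notin\mathcal I}\|\bm z_t-\bm\xi_t\|^2\le CL\nu_0 .
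\end{equation}
For any weights define
\[
\mb S_z=\frac1n\sum_{t\notin\mathcal I}w_t\bm z_t\bm z_t^\top,\qquad\mb S_\xi=\frac1n\sum_{t\notin\mathcal I}w_t\bm\xi_t\bm\xi_t^\top .
\]
Then $\mb S(\bm w)-\mb S_z$ is positive semidefinite. By Mirsky's inequality, the Euclidean distance between the ordered singular values of two matrices is at most their Frobenius distance. Hence (\ref{eq:win}) implies
\begin{equation}\label{eq:mirsky}
\sum_j\{\lambda_j(\mb S_z)^{1/2}-\lambda_j(\mb S_\xi)^{1/2}\}^2\le CL\nu_0 .
\end{equation}

\textbf{Step 3: the upper bound.} Take the admissible $\bm w$ supplied by Lemma \ref{lem:filter}. The matrix $\mb S_\xi$ has rank at most $\dim\mathcal V_+$. By (\ref{eq:mirsky}), the eigenvalues of $\mb S_z$ beyond this index sum to at most $CL\nu_0$. Therefore
\[
(1-\delta)D(\hat{\bm w})\le(1-\delta)D(\bm w)\le{\rm Tr}[\mb S_z\{\mb S(\bm w)+\nu\mb I\}^{-1}]
\le{\rm Tr}\{\mb S_z(\mb S_z+\nu\mb I)^{-1}\}\le\Big(q+\frac1{16}\Big)L+\frac{CL\nu_0}\nu .
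\]
Since $q\le\kmax$, we have $(q+1/16)/(1-\delta)\le q+1/16+17/240<q+1/7$. Hence $D(\hat{\bm w})/L\le q+1/7+o(1)$. This completes the proof when $q=0$.

\textbf{Step 4: the lower bound.} Now take $\bm w=\hat{\bm w}$, and let $\bm v\in\mathcal V_-$ be a unit vector. By Lemma \ref{lem:window}(iii) and Assumption \ref{as:3}, $(\bm v^\top\bm\xi_t)^2\ge c_*^2\theta/4$ for at least $pn$ indices. The filter and the deletion of $\mathcal I$ together remove weight at most $2\gamma n\le pn/2$. Thus
\[
\bm v^\top\mb S_\xi\bm v\ge\theta_*:=pc_*^2\theta/8 .
\]
So $\mb S_\xi$ has at least $(q-3/16)L$ eigenvalues that are at least $\theta_*$. By (\ref{eq:mirsky}), at most $4CL\nu_0/\theta_*=o(L)$ of the corresponding eigenvalues of $\mb S_z$ are below $\theta_*/4$. Those of $\mb S(\hat{\bm w})$ are no smaller. Consequently,
\[
\frac{D(\hat{\bm w})}L\ge\Big\{q-\frac3{16}-o(1)\Big\}\frac{\theta_*}{\theta_*+4\nu}=q-\frac3{16}-o(1).
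\]
Together with Step 3, this shows that $\hat q=q$.\qed

\vspace{1em}
\noindent\textbf{Proof of Corollary \ref{cor:finite}.}
Condition (\ref{eq:tau}) holds for large $m$ because $K\to\infty$. Take $d=0$ and $\nu_0=K^4\zeta=o(\nu)$. Then (\ref{eq:c1}) follows from tightness, and (\ref{eq:c2}) is trivial since $R_t(d)=0$ for all $d$.\qed

\vspace{1em}
\noindent\textbf{Proof of Corollary \ref{cor:inf}.}
In all three parts we take $L\to\infty$ with $L=O(\log m)$, so Assumption \ref{as:3} follows from Lemma \ref{lem:excite}(i). The law of $R_t(d)$ does not depend on $t$, and $R_0(d)\to0$ almost surely as $d\to\infty$. In (i) and (ii) take $K=m^{1/10}$, $\tau=K^2\sqrt{N+T}$ and $d=\lfloor\sqrt m\rfloor$. Then (\ref{eq:tau}) holds for large $m$, and $(d+1)\tau^2/T\le4Nm^{-1/10}$.

(i) Choose $\delta_m\to0$ with $\Pr\{R_0(d)^2>\delta_m\}\to0$. Next choose $L\to\infty$ so slowly that this probability and $\max_t\Pr(M_t>K/4)$ are both $o(1/L)$. Then $h\to\infty$, and we can choose $\delta_m'\to0$ with $\Pr\{R_0(h)^2>\delta_m'\}\to0$. Theorem \ref{thm:main} applies with $\nu_0=N\max\{4m^{-1/10},\delta_m,\delta_m'\}$ and $\nu=\sqrt{N\nu_0}=o(N)$.

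For the other parts put $\alpha'=\min\{\alpha,1\}$. Minkowski's inequality for $\alpha\ge1$, or subadditivity of $x^\alpha$ for $\alpha<1$, gives
\begin{equation}\label{eq:mom}
\{\E R_0(d)^\alpha\}^{1/\alpha}\le C\Big(\sum_{k\ge d}\beta_k^{\alpha'}\Big)^{1/\alpha'}.
\end{equation}
In particular $\E M_t^\alpha\le C$, and $\Pr(M_t>K/4)\le CK^{-\alpha}$.

(ii) The right side of (\ref{eq:mom}) is $O(d^{-b'})$ with $b'=b-1/\alpha'>0$. Take $\nu_0=N/(\log\log m)^2$. Then (\ref{eq:c1}) holds for large $m$. By Markov's inequality, the two quantities in (\ref{eq:c2}) are of order at most $(\log m)(m^{-b'/2}\log\log m)^\alpha$ and $\{(\log m)^{-b'}\log\log m\}^\alpha$. Both tend to zero.

(iii) Put $a=\nu/\{\zeta(\log m)^{1+2/\alpha}\}\to\infty$. Take $L\asymp\log m$ large enough that $\varrho^h\le1/m$, and set
\[
d=h,\qquad K=a^{1/8}(\log m)^{1/\alpha},\qquad\tau=a^{1/8}K\sqrt{N+T},\qquad\nu_0=(d+1)\tau^2/T .
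\]
Then (\ref{eq:tau}) holds for large $m$, $\nu_0=O(a^{-1/2}\nu)$, and $LK^{-\alpha}=O(a^{-\alpha/8})$. This gives (\ref{eq:c1}). For large $m$ we have $\nu_0\ge\zeta\ge N/m$. By (\ref{eq:mom}), $\Pr\{NR_0(h)^2>\nu_0\}\le Cm^{-\alpha/2}$, and (\ref{eq:c2}) follows.\qed

\vspace{1em}
\noindent\textbf{Proof of Theorem \ref{thm:lower}.}
Multiplying the data by $2\sqrt A$ reduces the claim to $A=1/4$. Let $y_{it}=\lambda_i\varepsilon_t+g_{it}$, with independent standard normal $\varepsilon_t$ and $g_{it}$.

If $N\le T$, take $\lambda_i=N^{-1/2}$. Then $\|\bm\lambda\|^2=1\ge\zeta/2$, so this is a model with $q=1$. The same law is the model with $q=0$, $\bm\Sigma_N=\mb I+\bm\lambda\bm\lambda^\top$ and $\bm\Sigma_T=\mb I$.

If $N>T$, draw the $\lambda_i$ independently from $\mathcal N(0,1/T)$. With probability tending to one, $\|\bm\lambda\|_\infty\le1$ and $\|\bm\lambda\|^2\ge N/(2T)\ge\zeta/4$. Conditionally on such a $\bm\lambda$, the data follow a model of the class with $q=1$. Conditionally on $\bm\varepsilon=(\varepsilon_1,\ldots,\varepsilon_T)^\top$ instead, the series are independent and centred Gaussian with covariance $\bm\Sigma_T=\mb I+\bm\varepsilon\bm\varepsilon^\top/T$. With probability tending to one its eigenvalues lie in $[1,3]$, and this is a model of the class with $q=0$.

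In both cases a single law is, up to mass $o(1)$, a mixture of models with $q=0$ and also a mixture of models with $q=1$. The two worst-case error probabilities therefore sum to at least $1-o(1)$.\qed

\vspace{1em}
\noindent\textbf{Proof of Proposition \ref{prop:kendall}.}
Put $\bm a=\bm u_1-\bm u_2$ and $\bm b=\bm\Lambda(\bm F_1-\bm F_2)$. The entries of $\bm a$ are i.i.d.\ and symmetric, so $\E(\bm a\bm a^\top/\|\bm a\|^2)=\mb I/N$. The projections onto $\bm a+\bm b$ and $\bm a$ differ in norm by at most $4\|\bm b\|/\|\bm a\|$. Also $\E\|\bm b\|=O(\sqrt N)$.

The variables $2/a_i$ are independent standard Cauchy, and $\Pr(|2/a_i|>x)\le(1+x/2)^{-1}$. Hence
\[
\E\|\bm a\|^{-1}\le\E\min_i|a_i|^{-1}\le\frac12\int_0^\infty(1+x/2)^{-N}dx=\frac1{N-1}.
\]
By independence of $\bm a$ and $\bm b$, $\|\E\hat{\mb K}\|=O(N^{-1/2})$. The kernel of the U-statistic $\hat{\mb K}$ has Frobenius norm one, so $\E\|\hat{\mb K}-\E\hat{\mb K}\|_F^2=O(1/T)$. It follows that $cm^{-1/2}\le\hat\lambda_j\le\hat\lambda_1=O_p(m^{-1/2})$ for all $j\ge1$. The ratios with $j\ge1$ are therefore uniformly $O_p(1)$, while $\hat\lambda_0/\hat\lambda_1\to\infty$ in probability.\qed

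\end{document}
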